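\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\def\LL{,\ldots,}
\def\sN{\mathsf{N}}
\def\sE{\mathsf{E}}
\def\sS{\mathsf{S}}
\def\sW{\mathsf{W}}

\title{A linear bound for excluding a diwall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky and Seymour proved that a plane digraph with no subdivision of the $k\times k$ ``diwall'' has dart-width at most $16k^2$. We improve this to $24k+6$, which is best possible up to a constant factor. For their edge-cut version, with interleaving at most $2\lambda$, we replace $16\lambda^2k^2$ by $O(\lambda k)$, which is also best possible. Finally, we extend the theorem from the plane to all surfaces, with a bound of $O((g+1)k)$ for Euler genus $g$.
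\end{abstract}

\section{Introduction}

For planar graphs, the grid theorem holds with a linear bound. This was shown by Robertson, Seymour and Thomas~\cite{RST}:

\begin{thm}\label{RST}
There is a constant $c$ such that for all $k\ge 2$, every planar graph with no $k\times k$ grid minor has branch-width at most $ck$.
\end{thm}

Gu and Tamaki~\cite{GT} reduced the bound to about $3k$. Demaine, Fomin, Hajiaghayi and Thilikos~\cite{DFHT} proved a bound of $O((g+1)k)$ for graphs of Euler genus $g$; see~\cite{GSTW} for more recent work.

Chudnovsky and Seymour~\cite{CS} found an analogue for plane digraphs, in which the grid is replaced by the following digraph. Let $k\ge 2$ be even, and take disjoint edges $e_{ij}$ for $1\le i,j\le k$. For each $i$, add edges joining $e_{i1}\LL e_{ik}$ into a directed path, the $i$th {\em row}, which uses them in this order if $i$ is odd and in the reverse order if $i$ is even. For each $j$, add edges joining $e_{1j}\LL e_{kj}$ into a directed path, the $j$th {\em column}, which uses them in this order if $j$ is even and in the reverse order if $j$ is odd. The result is the {\em $k\times k$ diwall}. A digraph {\em embeds} $H$ if it has a subdigraph isomorphic to a subdivision of $H$.

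A second description will be useful. Draw the diwall with the first row at the top and the first column on the left. For $i,j$ odd, the edges $e_{ij},e_{i,j+1},e_{i+1,j+1},e_{i+1,j}$ lie in a clockwise directed cycle of length eight, which we call an {\em octagon}. The octagons partition the vertex set and form a $k/2\times k/2$ array. The remaining edges are {\em links}, and there are two between any two neighbouring octagons. If the octagons are side by side, the upper link runs east and the lower runs west. Otherwise, the left link runs north and the right runs south.

The width parameter of~\cite{CS} is ``dart-width''. Roughly, a plane digraph has small dart-width if it can be taken apart by non-crossing closed curves, each of which passes through few vertices and sees few changes in the direction of the edges that cross it. (Section~\ref{sec:decomp} has the definitions.) The main theorem of~\cite{CS} is:

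\begin{thm}\label{CS}
For even $k\ge 2$, every loopless, weakly 2-edge-connected plane digraph that does not embed the $k\times k$ diwall has dart-width at most $16k^2$.
\end{thm}

We know of no later improvement. Our main result is:

\begin{thm}\label{main}
For even $k\ge 2$, every loopless, weakly 2-edge-connected plane digraph that does not embed the $k\times k$ diwall has dart-width at most $24k+6$.
\end{thm}

Conversely, embedding the $k\times k$ diwall forces dart-width at least $k/12$, so \ref{main} has the right order of magnitude. We also find the right order of magnitude for the companion theorem of~\cite{CS} about edge-cuts, and we extend \ref{main} to digraphs drawn in any surface. These results are stated in Section~\ref{sec:decomp}.

Here is the idea. As in~\cite{CS}, large width yields a disc with many directed paths from side to side, alternating in direction, and many more from top to bottom. The two families may be badly tangled. In~\cite{CS} they are untangled by keeping only about one path in every $k$ of one family, and that is why the bound is quadratic. Instead, we use the following property of the union $H$ of the two families: a curve that crosses edges of $H$ in one direction only can cross at most two of them. We then forget the original paths, and find an {\em undirected} grid in $H$, which can be done with no loss. By the property above and planar duality, any three consecutive rows of this grid enclose a directed path in whichever direction we please. So we can build a diwall one piece at a time.

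The directed grid theorem of Kawarabayashi and Kreutzer~\cite{KK}, for which polynomial bounds are now known (see~\cite{CILNS}), concerns a different grid and a different width parameter. We make no use of it.

\section{Drawings and strokes}

Graphs and digraphs are finite, and may have loops and parallel edges. Paths, walks and cycles in a digraph need not be directed, and ``disjoint'' means vertex-disjoint. A digraph is {\em weakly} 2-connected, or 2-edge-connected, if its underlying graph has that property.

A {\em surface} is a compact connected 2-manifold without boundary. A {\em line} in it is a subset homeomorphic to $[0,1]$, and an {\em O-arc} is a subset homeomorphic to a circle. A {\em drawing} is a graph drawn in a surface without crossings, and a {\em didrawing} is a digraph so drawn. Its {\em regions} are the components of its complement. All drawings and curves are tame (piecewise linear, say). Until Section~\ref{sec:surfaces} the surface is the sphere unless we say otherwise, and ``plane digraph'' means a didrawing in the sphere.

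Let $G$ be a didrawing in a surface. A {\em stroke} for $G$ is a line, or an O-arc with one point serving as both its ends, such that
\begin{itemize}
\item its interior contains no vertex of $G$, and only finitely many points of $G$; and
\item at each of these points an edge of $G$ crosses it, always from the same side.
\end{itemize}
These points are the {\em crossings} of the stroke. Its ends may be anywhere. We need two standard forms of planar duality.

\begin{thm}\label{ring}
Let $r,s$ be distinct regions of a didrawing $G$. Then either some directed cycle separates $r$ from $s$ and has $r$ on its right, or there is a stroke with one end in $r$ and the other in $s$.
\end{thm}
\Proof
Let $X$ be the set of regions that can be reached from $r$ by repeatedly crossing an edge from its left to its right. If $s\in X$, a shortest such route gives a stroke. Otherwise, consider the edges with a member of $X$ on exactly one side. This is always the right side, so these edges can be partitioned into directed cycles. A curve from $r$ to $s$ crosses them from right to left more often than from left to right. The same holds for one of the cycles, and this cycle is as required.~\bbox

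\begin{thm}\label{corridor}
Let $C$ be a cycle of a didrawing $G$, bounding a closed disc $\Delta$, and let $A,B$ be disjoint subpaths of $C$. Then either there is a directed path in $\Delta$ from $A$ to $B$, or there is a stroke that crosses $C$ exactly twice, once in each component of $C\setminus(A\cup B)$, and lies in $\Delta$ between these crossings.
\end{thm}
\Proof
Let $X$ be the set of vertices reachable from $A$ by directed paths in $\Delta$, and suppose that $X$ misses $B$. Take a thin neighbourhood in $\Delta$ of the subdrawing induced on $X$. Its frontier includes a line separating $A$ from $B$. Every edge that meets this line is directed into the neighbourhood, and so by prolonging the line slightly we obtain the stroke.~\bbox

\section{Three kinds of decomposition}\label{sec:decomp}

A {\em carving} of a finite set $S$, with $|S|\ge 2$, is a tree with all degrees one or three whose leaves are identified with the members of $S$. Each edge of the tree splits $S$ in two, and these are the {\em partitions} of the carving. A carving of $S$ restricts in the natural way to a carving of any subset of size at least two. We often use the standard fact that if $m\ge 2$ members of $S$ are marked, then some partition of the carving has at least $m/3$ marked members on each side.

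Each edge has two {\em darts}, one at each end. We view a dart as an arbitrarily short open segment at that end of the edge. An O-arc $F$ is {\em good} for a didrawing $G$ if it meets the interior of each edge at most once, crossing it there, and meets each region in the empty set or in the interior of a line. A {\em change-region} of $F$ is a region through which $F$ passes between two edges that cross $F$ in opposite directions. The {\em cost} of $F$ is the number of change-regions plus the number of vertices in $F$. If $G$ is loopless and weakly 2-edge-connected, its {\em dart-width} is the least $w$ for which there is a carving of the darts such that each partition is given by the two sides of a good curve of cost at most $w$. (Note that a good curve may pass through a vertex and also cross an edge incident with it. This is needed to cut off a single dart, and is how the definition is used in Section~8 of~\cite{CS}.)

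A {\em change-vertex} of a cycle is a vertex that is the head of both, or the tail of both, of its edges in the cycle. The {\em change number} of the cycle is the number of its change-vertices. The dual $G^*$ of a didrawing $G$ is directed so that each of its edges crosses the corresponding edge of $G$ from left to right. The change number of a bond of $G$ is that of the corresponding cycle of $G^*$. If $G$ is loopless and weakly 2-connected, its {\em diwidth} is the least $w$ for which there is a carving of $V(G)$ such that, for each partition, the edges between its two parts form a bond with change number at most $w$. We say $G$ has {\em interleaving} at most $2\lambda$ if the edges at each vertex can be divided, in their cyclic order, into at most $2\lambda$ intervals, each consisting only of in-edges or only of out-edges.

The next result is proved in~\cite{CS}, for odd $\lambda$, with the bound $16\lambda^2k^2$.

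\begin{thm}\label{edgecuts}
Let $k\ge 2$ be even and let $\lambda\ge1$ be an integer. Every loopless, weakly 2-connected didrawing with interleaving at most $2\lambda$ that does not embed the $k\times k$ diwall has diwidth at most $24\lambda k+2\lambda+4$.
\end{thm}

In other surfaces a cut may need more than one curve. Observe that a good curve of cost $c\ge1$ is the union of $c$ strokes, which end at its vertices and in its change-regions. This suggests the following definition. For a didrawing $G$ in a surface $\Sigma$, a {\em fence} of {\em order} $t$ is a set of $t$ strokes with pairwise disjoint interiors. It {\em separates} a partition $(A,B)$ of the darts if no component of the complement of its union contains both a dart in $A$ and a dart in $B$. The {\em fence-width} of $G$ is the least $t$ for which there is a carving of the darts such that each partition is separated by a fence of order at most $t$. (It is zero if $G$ has no edges.) In the sphere, fence-width is at most dart-width, and by \ref{main} and \ref{lowerk} the two agree up to a constant factor whenever the latter is defined. We will prove:

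\begin{thm}\label{surfaces}
Let $k\ge 2$ be even. Every didrawing in a surface of Euler genus $g$ that does not embed the $k\times k$ diwall has fence-width at most $300(g+1)k$.
\end{thm}

Here the surface need not be orientable, and there is no connectivity hypothesis. The bound must be linear in $k$ already when $g=0$, and linear in $g$ already when $k=2$; see Section~\ref{sec:lower}.

\section{Shallow drawings}

A {\em rectangle} is a closed disc whose boundary is divided into four lines $\sN,\sE,\sS,\sW$, in clockwise order. A drawing {\em in} the rectangle is required to meet the boundary only in vertices, and to avoid the four corners. A path is {\em horizontal} if it has one end in $\sW$ and the other in $\sE$, and {\em vertical} if it has one end in $\sN$ and the other in $\sS$.

The first lemma is about undirected graphs. It is essentially from~\cite{RST}, but we give a proof, because we need the grid together with its position in the disc.

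\begin{thm}\label{grid}
Let $G$ be a drawing in a rectangle, in which every vertex on the boundary has degree one. If there are $n$ disjoint horizontal paths $P_1\LL P_n$ and $n$ disjoint vertical paths $Q_1\LL Q_n$, then they can be chosen so that $P_i\cap Q_j$ is a path for all $i,j$.
\end{thm}
\Proof
Let $P=P_1\cup\cdots\cup P_n$ and $Q=Q_1\cup\cdots\cup Q_n$. Choose the paths with $|E(P\cup Q)|$ minimum, and number $P_1\LL P_n$ from north to south.

\claim{1}{No subpath of $Q$ of positive length has both ends in the same $P_i$ and has no edge or internal vertex in $P$. The same holds with $P,Q$ exchanged.}
Suppose there is such a subpath. The subpath of $P_i$ with the same ends has an edge not in $Q$, since $Q$ has no cycles. So rerouting $P_i$ decreases $|E(P\cup Q)|$, a contradiction. This proves (1).

\bigskip

Call the components of $P\cap Q$ {\em stops}, and say a stop has {\em level} $i$ if it lies in $P_i$. A {\em step} is a minimal subpath of $Q$ joining two consecutive stops of some $Q_j$. Along $Q_j$ from north to south, the first stop has level $1$ and the last has level $n$. By (1) and planarity, the levels of consecutive stops differ by exactly one. So if the lemma fails, some $Q_j$ has three consecutive stops $T_1,T_2,T_3$ with levels $i+1,i,i+1$. Choose them with $i$ maximum.

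Let $M$ be the union of $T_2$ and the two steps with an end in $T_2$, and let $L$ be the subpath of $P_{i+1}$ between the ends of $M$. Then $L\cup M$ bounds a closed disc $\Delta'$ in the strip between $P_i$ and $P_{i+1}$, and $\Delta'\cap P_i\subseteq M$. By (1), there is a stop $T$ in the interior of $L$, different from $T_1$ and $T_3$.

A step from $T$ to level $i$ would start in $\Delta'$, and hence would meet $M$. It would therefore have an end in $T_2$, which is impossible since the two steps at $T_2$ end in $T_1$ and $T_3$. So the stop before $T$ on its vertical path has level $i+2$. In particular $i+1<n$, so there is a stop after $T$, and it too has level $i+2$. This contradicts the maximality of $i$, and proves \ref{grid}.~\bbox

Let us say a didrawing in a rectangle is {\em shallow} if every stroke contained in the rectangle has at most two crossings. The next result is the key to the linear bound. The paths in its hypothesis need not be directed.

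\begin{thm}\label{shallow}
Let $k\ge2$ be even, and let $H$ be a shallow didrawing in a rectangle $\Delta$, with $6k$ disjoint horizontal paths and $6k$ disjoint vertical paths. Then $H$ embeds the $k\times k$ diwall.
\end{thm}
\Proof
Attach a collar to $\Delta$, and extend each of the paths at both ends by a new edge across the collar. By \ref{grid}, applied in the larger rectangle, there are disjoint horizontal paths $P_1\LL P_{6k}$, numbered from north to south, and disjoint vertical paths $Q_1\LL Q_{6k}$, numbered from west to east, such that each $P_i\cap Q_j$ is a path. By planarity these intersections occur in the natural order along each path.

For $i<i'$ and $j<j'$, there is a unique cycle in $P_i\cup P_{i'}\cup Q_j\cup Q_{j'}$. It uses no new edges, and so bounds a closed disc $\Delta[i,i';j,j']\subseteq\Delta$. Two such discs are disjoint if their intervals $[i,i']$ are disjoint, or if their intervals $[j,j']$ are disjoint.

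For $0\le a,b<k/2$ and $t=1,2,3$, let $Z_t(a,b)$ be the cycle bounding
$$\Delta[12a+t,\,12a+13-t;\ 12b+t,\,12b+13-t].$$
These three cycles are disjoint and nested. We call the disc bounded by $Z_1(a,b)$ a {\em block}. The blocks are pairwise disjoint. (See Figure~\ref{fig:blocks}.)

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.36]
\foreach \s in {0,12}{
  \fill[gray!25] (\s+1,-1) rectangle (\s+12,-12);
  \fill[white] (\s+3,-3) rectangle (\s+10,-10);
}
\foreach \i in {1,...,12} \draw[gray!60,very thin] (0.5,-\i)--(24.5,-\i);
\foreach \j in {1,...,24} \draw[gray!60,very thin] (\j,-0.5)--(\j,-12.5);
\foreach \s in {0,12}{
  \draw[very thick,rounded corners] (\s+2,-2) rectangle (\s+11,-11);
  \draw[very thick,->] (\s+6,-2)--(\s+7,-2);
  \draw[very thick,->] (\s+7,-11)--(\s+6,-11);
}
\draw[dashed] (10,-4) rectangle (15,-6);
\draw[dashed] (10,-7) rectangle (15,-9);
\draw[very thick,->] (11,-5)--(14,-5);
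\draw[very thick,->] (14,-8)--(11,-8);
\end{tikzpicture}
\caption{Two neighbouring blocks. Each shaded annulus contains a directed cycle, and each dashed corridor contains a link. These need not follow the lines of the undirected grid.}\label{fig:blocks}
\end{figure}

\claim{1}{For all $a,b$ there is a clockwise directed cycle $C(a,b)$ in the closed annulus between $Z_1(a,b)$ and $Z_3(a,b)$ that surrounds the open disc bounded by $Z_3(a,b)$.}
Apply \ref{ring} to the part of $H$ in the annulus, and the regions inside $Z_3(a,b)$ and outside $Z_1(a,b)$. If there is no such cycle, we obtain a stroke for $H$, contained in $\Delta$, that crosses all three cycles $Z_t(a,b)$. This is impossible since $H$ is shallow. This proves (1).

\bigskip

Between the blocks $(a,b)$ and $(a,b+1)$ we define two {\em corridors},
$$\Delta[12a+4,12a+6;\,12b+10,12b+15]\quad\text{and}\quad\Delta[12a+7,12a+9;\,12b+10,12b+15].$$
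Define two corridors between $(a,b)$ and $(a+1,b)$ in the same way, with rows and columns exchanged. The corridors are pairwise disjoint, and each meets only its own two blocks.

\claim{2}{Each corridor contains a directed path between the cycles $C(\cdot,\cdot)$ of its two blocks, in either prescribed direction, with interior outside the closed discs that they bound.}
We may assume the blocks are $(a,b)$ and $(a,b+1)$. The boundary of the corridor meets $Q_{12b+10}$ in a subpath of $Z_3(a,b)$, and meets $Q_{12b+15}$ in a subpath of $Z_3(a,b+1)$. Apply \ref{corridor} to these two subpaths, in either order. A stroke as in \ref{corridor} would cross three of $P_1\LL P_{6k}$, which is impossible. So the corridor contains a directed path between the two subpaths in the prescribed direction. Its ends lie in the disjoint closed discs bounded by $C(a,b)$ and $C(a,b+1)$, and a minimal subpath between these discs satisfies (2).

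\bigskip

Choose such a path in each corridor, directed like the corresponding link of the diwall, and call it a link. It remains to check that the links attach to the cycles in the right order. Fix $a,b$, and write $C=C(a,b)$ and $Z=Z_1(a,b)$. Each link with an end in $C$ includes a path from $C$ to $Z$, possibly of length zero, in the part of the block between them. If the block is at the edge of the array, some of its eight corridors are missing. For each missing one, take instead a minimal subpath of $P_{12a+5}$, $P_{12a+8}$, $Q_{12b+5}$ or $Q_{12b+8}$ between $C$ and $Z$, on the appropriate side of the block.

This gives eight disjoint paths between $C$ and $Z$. Their ends in $Z$ occur in the cyclic order of the eight corridor positions, and by planarity so do their ends in $C$. Hence $C$ is a subdivision of an octagon, with the links attached correctly. Thus the cycles $C(a,b)$ and the links form a subdivision of the $k\times k$ diwall. This proves \ref{shallow}.~\bbox

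\section{Weights and shortcuts}

To apply \ref{shallow} we must find a rectangle whose opposite sides are far apart. We do so by trying to split a disc with a shortcut, as in~\cite{RST} and in Section~7 of~\cite{CS}. We measure distance in a way that handles vertices and changes of direction together. It is a numerical form of the alternating sequences of~\cite{DSS,CMPP} and of the multicuts of~\cite{CS}.

A {\em scaffold} is a connected loopless drawing $D$, with every region bounded by a cycle, together with a set of pairwise nonadjacent vertices called {\em hubs}. The edges incident with hubs are undirected and are called {\em spokes}. All other edges are directed. A traversal of an edge acts on a real number $t$ as follows:
\begin{itemize}
\item traversing a directed edge forwards replaces $t$ by the least odd integer that is at least $t$;
\item traversing a directed edge backwards replaces $t$ by the least even integer that is at least $t$;
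\item traversing a spoke replaces $t$ by $t+1/2$.
\end{itemize}
For a walk $X$, let $X(t)$ be the result of applying its traversals to $t$ in order, and let $\overline X$ be the reverse walk. A number is {\em proper} at a non-hub if it is an integer, and at a hub if it is half an odd integer. The following are clear for one edge, and hence hold for all walks.
\begin{itemize}
\item[(a)] $X(t)$ is nondecreasing in $t$, and $X(t)\ge t$, and $X(t+2)=X(t)+2$. Consequently, omitting some of the traversals does not increase $X(t)$.
\item[(b)] $X(s)\le t$ if and only if $\overline X(1-t)\le 1-s$.
\item[(c)] If $t$ is proper at the first vertex of $X$, then $X(t)$ is proper at the last.
\end{itemize}

Let $C$ be a cycle of length $\ell$, and choose a direction round it. List its vertices in this direction as $x_i$ $(i\in\mathbb Z)$, where $x_{i+\ell}=x_i$. A {\em timing} of $C$ with {\em period} $\omega$ is a sequence $\theta_i$ $(i\in\mathbb Z)$ such that, for all $i$, $\theta_i$ is proper at $x_i$, the traversal from $x_i$ to $x_{i+1}$ takes $\theta_i$ to $\theta_{i+1}$, and $\theta_{i+\ell}=\theta_i+\omega$.

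\begin{thm}\label{weight}
For each cycle $C$ of a scaffold there is an integer $\omega(C)$, its {\em weight}, such that:
\begin{itemize}
\item $C$ has a timing with period $\omega(C)$ in each direction;
\item if $X$ is a walk once round $C$, and $X(t)\le t+w$ for some real $t$ and even integer $w$, then $\omega(C)\le w$;
\item $\omega(C)$ is at least the number of hubs of $C$ plus the number of its change-vertices, with equality if $C$ has no hubs.
\end{itemize}
\end{thm}
\Proof
Fix a direction. If every edge of $C$ is a spoke, let $x_0$ be a non-hub and take $\theta_i=i/2$. Otherwise, let $X$ be a walk once round $C$ whose last edge is directed. All values of $X$ are integers of the same parity; choose $\theta_0$ with this parity. Then $X(\theta_0)-\theta_0$ is even, and so by (a), $\theta_0$ extends to a timing.

Let $\omega$ be its period. By (a), any walk that goes $m$ times round $C$ in this direction takes $t$ to $t+m\omega+O(1)$. So by (b) the two directions give the same period, and the second statement follows by iterating $X$. For the third, the two spokes at a hub together raise $\theta$ by one. Also, of two consecutive directed edges, the second raises $\theta$ by one if they meet at a change-vertex, and otherwise does not change it. This proves \ref{weight}.~\bbox

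If a cycle $C$ bounds a closed disc $\Delta$, a {\em chord} is a path in $\Delta$ with distinct ends in $C$ and with no edge or internal vertex in $C$. A chord $P$ is a {\em $w$-shortcut} if both cycles of $C\cup P$ that include $P$ have weight at most $w$.

\begin{thm}\label{shortcut}
Let $n,b\ge2$ be even, and let $w=4n+b+4$. Let $D$ be a scaffold in which every region is bounded by a cycle of weight at most $b$. Let $C$ be a cycle of weight at most $w$, bounding a closed disc $\Delta$ that includes more than one region. Then either:
\begin{itemize}
\item there is a $w$-shortcut in $\Delta$; or
\item $C$ can be divided at four non-hubs into paths $\sN,\sE,\sS,\sW$, in order, such that $X(0)\ge n$ for every walk $X$ in $\Delta$ from a non-hub of $\sN$ to a non-hub of $\sS$, or from a non-hub of $\sW$ to a non-hub of $\sE$.
\end{itemize}
\end{thm}
\Proof
Suppose there is no $w$-shortcut. Let $\omega=\omega(C)$, and fix a direction round $C$, called {\em forward}, and a timing $(\theta_i)$, with $x_i$ and $\ell$ as before.

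\claim{1}{$\omega\ge 4n+4$.}
Let $B$ bound a region in $\Delta$ incident with an edge of $C$. Then $B\neq C$, and so $B$ includes a chord $P$. Traverse $P$ in either direction, and let $t$ be proper at its first vertex. After a shift by an even integer, a timing of $B$ in this direction has value $t$ or $t+1$ at that vertex. Hence $P(t)\le t+b+1$. Each of the two cycles of $C\cup P$ that include $P$ consists of a forward path of $C$, starting at $x_i$ say, followed by $P$. This closed walk takes $\theta_i$ to at most $\theta_i+\omega+b+1$. Since $P$ is not a $w$-shortcut, \ref{weight} implies that $\omega+b+1>w$. This proves (1).

\claim{2}{Let $i<j<i+\ell$, where $\theta_i$ is an even integer and $\theta_j$ is an odd integer. Let $L$ be the forward path from $x_i$ to $x_j$, and let $M$ be the other path of $C$ between these vertices. If $i\le m\le j$ and $x_m$ is not a hub, then every walk $X$ in $\Delta$ from $M$ to $x_m$ satisfies
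$$X(0)\ge\min(\theta_m-\theta_i,\ \theta_j-\theta_m-1).$$}
Let $Y$ be the forward walk once round $C$ from $x_i$, and let $Y'$ be the backward walk once round $C$ from $x_j$. Since $\theta_i$ is even, $Y(0)\le w$. Since $\theta_j$ is odd, $\overline{Y'}(1-w)\le 1$, and so $Y'(0)\le w$ by (b). For $x\in V(L)$, let $\alpha(x)$ be the value at $0$ of the subpath of $L$ from $x_i$ to $x$, and let $\beta(x)$ be the value at $0$ of the subpath of $L$ from $x_j$ to $x$. Define $h=\min(\alpha,\beta)$ on $V(L)$, and $h=0$ on $V(M)$. These agree at $x_i$ and $x_j$.

We claim that $P(h(x))\ge h(y)$ whenever $P$ is an edge of $C$ or a chord, traversed from $x$ to $y$. For edges of $C$ this follows from the definition of $h$, because $\alpha$ is nondecreasing along $L$ and $\beta$ is nonincreasing. Suppose that $P$ is a chord and $P(h(x))<h(y)$. Then $y$ is an internal vertex of $L$. The argument below uses only that $Y(0),Y'(0)\le w$, and so by symmetry we may assume that either $x\in V(M)$, or $x\in V(L)$ and $h(x)=\alpha(x)$. In the latter case $\alpha(x)<\alpha(y)$, so $x$ precedes $y$ in $L$.

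Let $C_1$ consist of $P$ followed by the forward path from $y$ to $x$, and let $C_2$ consist of $P$ followed by the backward path from $y$ to $x$. This backward path is an initial segment of the part of $Y'$ after $y$. Since $P(0)<\beta(y)$, it follows that $C_2(0)\le Y'(0)\le w$. If $x\in V(M)$, then similarly $C_1(0)\le Y(0)\le w$. Otherwise, traverse $C_1$ starting at $x_i$ with value $0$. We reach $x$ with value $\alpha(x)$, and $y$ with value less than $\alpha(y)$, and so we return with value at most $Y(0)\le w$. By \ref{weight}, $P$ is a $w$-shortcut, a contradiction. This proves the claim.

After its closed subwalks are erased, $X$ is a concatenation of chords and edges of $C$. So by (a) and the claim, $X(0)\ge h(x_m)$. Now $\alpha(x_m)=\theta_m-\theta_i$. Write $\beta=\beta(x_m)$, and let $L'$ be the forward path from $x_m$ to $x_j$. By (b), $L'(1-\beta)\le1$, and so $L'(\theta_j-\beta)\le\theta_j$. But $L'(\theta_m+2)=\theta_j+2$, so $\theta_j-\beta<\theta_m+2$. Since these are integers, $\beta\ge\theta_j-\theta_m-1$. This proves (2).

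\bigskip

Between consecutive non-hubs the timing rises by $0$ or $1$. Since $\omega>0$, it takes every integer value. Divide $C$ at vertices where the timing has the values $0,n,2n,3n+2$, and let the four paths starting at these vertices be $\sN,\sE,\sS,\sW$ respectively. By (1) we can apply (2) with $\theta_i=n$ and $\theta_j=4n+3$. Then $\sN\subseteq M$, and the timing lies between $2n$ and $3n+2$ on $\sS$, so $X(0)\ge n$ for the walks from $\sN$ to $\sS$. Next apply (2) with $\theta_i=0$ and $\theta_j=3n+1$. Then $\sW\subseteq M$, and the timing lies between $n$ and $2n$ on $\sE$, so $X(0)\ge n$ for the walks from $\sW$ to $\sE$. This proves \ref{shortcut}.~\bbox

\section{The planar theorems}

We prove \ref{main} and \ref{edgecuts} together, using a different scaffold $D$ for each.

\medskip\noindent
{\bf Case A.} Let $G$ be loopless and weakly 2-edge-connected, and put $\lambda=1$. Start with $G^*$, add the vertices of $G$ as hubs, and for each corner of each region of $G$, add a spoke within the region from its vertex of $G^*$ to the hub at that corner. (This is the dual of the blow-up of $G$ used in Section~8 of~\cite{CS}.) The regions of $D$ are triangles of weight two, and each contains exactly one dart of $G$. Every cycle of $D$ is a good curve for $G$, and by \ref{weight} its cost is at most its weight.

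\medskip\noindent
{\bf Case B.} Let $G$ be loopless and weakly 2-connected, with interleaving at most $2\lambda$. Let $D=G^*$, with no hubs. The regions of $D$ correspond to the vertices of $G$, and its cycles to the bonds of $G$. By \ref{weight}, the weight of a cycle is its change number.

\medskip

In both cases, the non-hubs of $D$ correspond to the regions of $G$, and every region of $D$ is bounded by a cycle of weight at most $2\lambda$.

\begin{thm}\label{getwall}
Let $k\ge2$ be even, let $G,D,\lambda$ be as in Case A or Case B, and let $n=6\lambda k$. If some cycle $C$ and disc $\Delta$ satisfy the second outcome of \ref{shortcut}, then $G$ embeds the $k\times k$ diwall.
\end{thm}
\Proof
The paths $\sN,\sE,\sS,\sW$ make $\Delta$ a rectangle. Let $G'$ be the part of $G$ in $\Delta$, with a new vertex of degree one wherever an edge crosses $C$. For each vertex $x$ of $D$ in $\Delta$, let $f_1(x)$ be the minimum of $X(0)$ over all walks $X$ in $\Delta$ from a non-hub of $\sN$ to $x$. Define $f_2$ in the same way, using $\sW$.

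Each component of $\Delta\setminus G'$ lies in a region of $G$ whose vertex of $D$ belongs to $\Delta$. So we may regard $f_1,f_2$ as integer-valued functions on $\Delta\setminus G'$. Off $G'$, we have $f_1=0$ on $\sN$ and $f_1\ge n$ on $\sS$, while $f_2=0$ on $\sW$ and $f_2\ge n$ on $\sE$.

\claim{1}{Let $f\in\{f_1,f_2\}$, and let $f$ have the value $p$ on the left of an edge of $G'$, and the value $q\ne p$ on its right. Then $|p-q|=1$, and $p$ is even and $q$ is odd.}
The dual edge lies in $\Delta$. By traversing it in each direction, we see that $q$ is at most the least odd integer that is at least $p$, and $p$ is at most the least even integer that is at least $q$. This proves (1).

\bigskip

Let $H$ consist of the edges of $G'$ across which $f_1$ or $f_2$ changes, and their ends.

\claim{2}{$H$ is shallow.}
Take a stroke for $H$ in $\Delta$, perturbed so that its interior avoids the vertices of $G'$. Follow it in the direction in which it crosses the edges of $H$ from left to right. By (1), each of $f_1,f_2$ can only change from even to odd, and so changes at most once. At every crossing one of them changes. This proves (2).

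\claim{3}{$H$ has $6k$ disjoint horizontal paths, and $6k$ disjoint vertical paths.}
For $1\le i\le n$, let $H_i$ consist of the edges across which $f_1$ changes between $i-1$ and $i$, and their ends. By (1), every curve in $\Delta$ from $\sN$ to $\sS$ meets $H_i$, and so $H_i$ includes a horizontal path.

We claim that for each vertex $v$ of $G'$, the values of $f_1$ around $v$ differ by at most $\lambda$. For the new vertices this follows from (1). In Case A, any other vertex $v$ is a hub, and the values around it are all within $1/2$ of $f_1(v)$. In Case B, suppose that the values $p$ and $p+d$ occur around $v$. Going once round $v$, we cross edges of $H_{p+1}\LL H_{p+d}$ in this order with $f_1$ increasing, and then edges of $H_{p+d}\LL H_{p+1}$ with $f_1$ decreasing. By (1), these $2d$ edges alternate between in-edges and out-edges of $v$, and so $d\le\lambda$. This proves the claim.

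Consequently $H_\lambda,H_{2\lambda}\LL H_{6k\lambda}$ are pairwise disjoint, and we obtain the horizontal paths. The same argument with $f_2$ gives the vertical paths. This proves (3).

\bigskip

By \ref{shallow}, $H$ embeds the $k\times k$ diwall. The diwall has no vertex of degree one, so its subdivision avoids the new vertices and lies in $G$. This proves \ref{getwall}.~\bbox

\noindent{\bf Proof of \ref{main} and \ref{edgecuts}.}\ \
Take $D$ as in Case A or Case B respectively. Let $n=6\lambda k$, $b=2\lambda$ and $w=4n+b+4=24\lambda k+2\lambda+4$. By \ref{shortcut} and \ref{getwall}, every closed disc that is bounded by a cycle of weight at most $w$ and includes more than one region of $D$ is split by a chord into two discs, both bounded by cycles of weight at most $w$.

Start with the complement of one region of $D$, and split repeatedly until every disc includes just one region. This yields a carving of the regions of $D$, in which each partition is given by a cycle of weight at most $w$. In Case A it shows that $G$ has dart-width at most $w=24k+6$, and in Case B that $G$ has diwidth at most $w$.~\bbox

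\section{Other surfaces}\label{sec:surfaces}

To prove \ref{surfaces} we cut the surface along short non-null-homotopic curves, as is done for undirected graphs in~\cite{DFHT}. Throughout this section, $k\ge2$ is even and $w=27k$. Thus $w\ge 24k+6$ and $w\ge54$. First we remove the side conditions from \ref{main}.

\begin{thm}\label{anyplane}
Let $G$ be a didrawing in the sphere, with at least one edge, that does not embed the $k\times k$ diwall. Then there is a carving of its darts in which each partition is separated by a fence of order at most $w$ whose union is an O-arc.
\end{thm}
\Proof
Subdivide each loop once. Then repeatedly add a new vertex in a region, with two edges directed to it, first to make the drawing connected and then to put each cut-edge in a cycle. The result is loopless and weakly 2-edge-connected. It does not embed the $k\times k$ diwall, because the diwall is strongly connected, weakly 2-connected, and has more than two vertices. Apply \ref{main}, and restrict the carving to the darts of $G$. Every stroke for the larger didrawing is a stroke for $G$, and the result follows.~\bbox

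\begin{thm}\label{shortcurve}
Let $G$ be a didrawing in a surface $\Sigma$ other than the sphere, and suppose that $G$ does not embed the $k\times k$ diwall. Then some non-null-homotopic O-arc is the union of a fence of order at most $9w$.
\end{thm}
\Proof
We may assume that $G$ has an edge. The {\em length} of a curve, not necessarily simple, is the least number of strokes of which it is a concatenation. Let $d(x,y)$ be the minimum length of a curve from $x$ to $y$; this is a metric on $\Sigma$. Any two points in the closure of a region are at distance at most one. Hence so are any two points of an edge, and every point $y$ has a neighbourhood all of whose points are within distance one of $y$.

Let $C$ be a non-null-homotopic closed curve of minimum length $L$. Subject to that, choose it with finitely many self-intersections, and as few as possible. A self-intersection would split $C$ into two closed curves, one of them non-null-homotopic. Both would have length at most $L$, since the interior of a stroke does not meet itself. So $C$ is an O-arc.

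Suppose that $L>9w$. Let $c_0,c_1\LL c_L=c_0$ be the ends of the strokes of $C$, in order.

\claim{1}{$d(c_i,c_j)\ge\min(j-i,\,L-j+i)$ for $0\le i<j\le L$.}
Otherwise, a shortest curve between $c_i$ and $c_j$ forms, with the two arcs of $C$, two closed curves of length less than $L$. One of them is non-null-homotopic, a contradiction. This proves (1).

\bigskip

Let $B(r)$ be the set of points within distance $r$ of $c_0$. It is path-connected, and both its closure and some neighbourhood of it lie in $B(r+1)$. Let $s=4w+11$, and let $U$ be the component of the interior of $B(s+4)$ that includes $B(s+3)$.

\claim{2}{Every closed curve in $U$ is null-homotopic in $\Sigma$, and $U$ is homeomorphic to an open subset of the sphere.}
After a small perturbation, the curve is a concatenation of strokes with ends in $U$. Join each of these ends to $c_0$ by a curve of length at most $s+4$. This expresses the curve as a product of closed curves of length at most $2s+9=8w+31<L$, all of which are null-homotopic. Hence $U$ lifts homeomorphically to the universal cover of $\Sigma$, which is the plane or the sphere. This proves (2).

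\bigskip

Regard $U$ also as a subset of a sphere $\Sigma_0$. Let $G_0$ consist of the vertices and edges of $G$ that meet $B(s+2)$, and the ends of these edges. Then $G_0\subseteq B(s+3)\subseteq U$, so $G_0$ is a didrawing in $\Sigma_0$.

Let $m=w+3$. For $0\le i\le3$, choose a dart $\delta_i$ of an edge that lies, together with $c_{im}$, in the closure of some region of $G$. These darts belong to $G_0$, and they are distinct by (1). By \ref{anyplane}, there is an O-arc $F$ in $\Sigma_0$, made of at most $w$ strokes for $G_0$, with two of $\delta_0\LL\delta_3$ on each side. Choose a point $p_i\notin F$ of $\delta_i$, and a stroke $\sigma_i$ for $G$ between $c_{im}$ and $p_i$.

\claim{3}{$F\subseteq U$, and the strokes of $F$ are strokes for $G$.}
The union of $\sigma_0\LL\sigma_3$ and the arc of $C$ from $c_0$ to $c_{3m}$ is a connected subset of $B(3m+1)$ containing $p_0\LL p_3$. So it contains a point of $F$. Follow $F$ once round from this point, and suppose there is a first point $z$ not in the interior of $B(s+2)$. Before $z$, the drawings $G$ and $G_0$ agree near $F$, and so every point visited lies in $B(3m+1+w+1)=B(s)$. The closure of $B(s)$ in $\Sigma$ is a compact subset of the interior of $B(s+2)$, and so is also closed in $\Sigma_0$. Hence it contains $z$, a contradiction. This proves (3).

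\bigskip

By (2) and (3), $F$ is null-homotopic in $\Sigma$, and therefore separates $\Sigma$. Two points of $U\setminus F$ are on the same side of $F$ in $\Sigma$ if and only if they are in $\Sigma_0$, since both are decided by the parity of the number of times a curve in $U$ between them crosses $F$.

The points $c_0,c_m,c_{2m},c_{3m}$ divide $C$ into four arcs. Extend each by the two strokes $\sigma_i$ at its ends, to obtain curves $K_0,K_1,K_2,K_3$, in cyclic order. Since two of $p_0\LL p_3$ are on each side of $F$, there exists $i\in\{0,1\}$ such that $F$ meets both $K_i$ and $K_{i+2}$. Each point of $K_i$ is within distance one of some $c_j$ on its arc, and the same holds for $K_{i+2}$. Any two points of $F$ are at distance at most $w$. Since $L\ge 4m$, it follows from (1) that $m\le w+2$, a contradiction. This proves \ref{shortcurve}.~\bbox

Now \ref{surfaces} is the case $Z=\emptyset$ of the following.

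\begin{thm}\label{induction}
Let $G$ be a didrawing in a surface $\Sigma$ of Euler genus $g$, and let $Z\subseteq V(G)$, such that $G\setminus Z$ does not embed the $k\times k$ diwall. Then $G$ has fence-width at most $(11g+1)w+54|Z|$.
\end{thm}
\Proof
We proceed by induction on $g$. In a subdivision of the $(r+2)\times(r+2)$ diwall, any vertex is avoided by all but two consecutive rows and all but two consecutive columns, and these include a subdivision of the $r\times r$ diwall. So $G$ does not embed the $(k+2|Z|)\times(k+2|Z|)$ diwall. If $g=0$, then by \ref{anyplane} its fence-width is at most $27(k+2|Z|)$, as required. We may therefore assume that $g>0$.

\claim{1}{There is a non-null-homotopic O-arc $F$ that is the union of a fence of order at most $9w+p$, where $p=|F\cap Z|$.}
Take small disjoint closed discs around the vertices in $Z$. Erase the drawing from their interiors, and add a vertex of degree one wherever an edge reaches one of the discs. The resulting didrawing does not embed the $k\times k$ diwall, so we can apply \ref{shortcurve} to it. Now shrink each disc to its centre. This restores $G$, and turns the O-arc into a non-null-homotopic closed curve whose only self-intersections are in $Z$. The curve is divided into strokes for $G$ by its visits to $Z$ and at most $9w$ other points. As long as it visits some vertex of $Z$ twice, split it there and keep a non-null-homotopic part. This proves (1).

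\bigskip

Cut $\Sigma$ along $F$, and collapse each of the one or two boundary circles to a new vertex. We obtain one or two surfaces $\Sigma_i$, each of Euler genus less than $g$. Let $G_i$ be the didrawing in $\Sigma_i$ inherited from $G$, in which every piece of an edge that reaches $F$ now ends at a new vertex. Each dart of $G$ is a dart of exactly one $G_i$. Let $Z_i$ consist of the new vertices of $G_i$ and the members of $Z\setminus F$ in $\Sigma_i$. Then $|Z_i|\le|Z|-p+2$, and $G_i\setminus Z_i$ is a subdigraph of $G\setminus Z$. By the inductive hypothesis, $G_i$ has fence-width at most
$$t=(11g-10)w+54(|Z|-p+2).$$

Restrict the corresponding carvings to the darts of $G$. If both surfaces contain darts of $G$, join the two trees by a new edge, subdividing an edge of each (or using its only vertex, if it has just one). The partition given by the new edge is separated by $F$. Every other partition comes from a fence of order at most $t$ in some $\Sigma_i$. The new vertices are not interior points of its strokes, so these strokes give strokes for $G$ in $\Sigma$ with interiors disjoint from $F$. Together with the strokes of $F$, they form a fence that separates the partition. Its order is at most
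$$9w+p+t\le(11g-1)w+108+54|Z|\le(11g+1)w+54|Z|.$$
This proves \ref{induction}, and hence \ref{surfaces}.~\bbox

\section{Lower bounds}\label{sec:lower}

The diwall has essentially one drawing in the sphere, since it is either a cycle or a subdivision of a 3-connected graph. In that drawing, every region is bounded by a directed cycle, except for the squares between pairs of links, and no two squares share an edge. A stroke cannot enter and then leave a region bounded by a directed cycle. So in the sphere, every stroke for a subdivision of a diwall has at most two crossings.

\begin{thm}\label{lowerk}
Every didrawing in the sphere that embeds the $k\times k$ diwall has fence-width at least $k/12$. The same bound holds for dart-width, when it is defined.
\end{thm}
\Proof
Let $H$ be the subdivision, and for each $i$ mark a dart in the intersection of its $i$th row and $i$th column. Any carving has a partition $(A,B)$ with at least $k/3$ marked darts on each side. A fence of order $t<k/12$ meets $H$ in at most $4t<k/3$ points, counting the ends of its strokes. So it misses some row with a marked dart in $A$, and some column with a marked dart in $B$. This row and column intersect, and so the fence does not separate $(A,B)$.~\bbox

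In particular, the $(k-2)\times(k-2)$ diwall shows that \ref{main} is tight up to a constant factor. The same is true of \ref{edgecuts}, in both variables at once:

\begin{thm}\label{lowerlambda}
For all even $k\ge4$ and all integers $\lambda\ge1$, there is a loopless, weakly 2-connected didrawing in the sphere, with interleaving at most $2\lambda$ and diwidth at least $\lambda(k-2)/18$, that does not embed the $k\times k$ diwall.
\end{thm}
\Proof
Let $\mu=\lfloor(\lambda-1)/3\rfloor$. In the $(k-2)\times(k-2)$ diwall $H$, replace each edge by $2\mu+1$ parallel edges that alternate in direction, with the outer ones directed like the original. The interleaving is at most $6\mu+2\le2\lambda$, and there are too few vertices to embed the $k\times k$ diwall.

Marking vertices instead of darts in the proof of \ref{lowerk}, we find that in any carving of the vertex set by bonds, some bond comes from $t\ge(k-2)/3$ edges of $H$. In $H$ this bond has change number at least $t/2$, because $H$ is strongly connected and a stroke has at most two crossings. The parallel edges add $2\mu t$ changes. Since $2\mu+1/2\ge\lambda/6$, this proves \ref{lowerlambda}.~\bbox

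Finally, the genus cannot be dropped from \ref{surfaces}.

\begin{thm}\label{lowerg}
There exists $c>0$ such that for infinitely many $g$, some didrawing in a surface of Euler genus $g$ embeds no diwall and has fence-width at least $cg$.
\end{thm}
\Proof
Cubic expanders exist: that is, for some $\varepsilon>0$ and infinitely many $n$, there is a cubic graph $\Gamma$ with $n$ vertices in which every set $S$ of at most $n/2$ vertices is joined to its complement by at least $\varepsilon|S|$ edges. Glue together a pair of pants for each vertex of $\Gamma$ and an annulus for each edge, to make an orientable surface of Euler genus $n+2$. Let $G$ consist of the boundary circles of the annuli, each made into a directed cycle of length two with the annulus on its right. Then $G$ embeds no diwall. Each region is on the same side of all its boundary cycles, and so a stroke has at most one crossing.

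Mark one dart on the boundary of each pair of pants. Any carving has a partition with at least $n/3$ marked darts on each side, and this corresponds to a cut of $\Gamma$ with at least $\varepsilon n/3$ edges. For each of these edges, a fence separating the partition must meet the closed union of the corresponding annulus and its two pairs of pants. One stroke meets at most five such unions. So the fence has order at least $\varepsilon n/15$, and this proves \ref{lowerg}.~\bbox

\section{Semi-strong minors, and two questions}

Following~\cite{CS}, $H$ is a {\em semi-strong minor} of $G$ if some subdivision of $H$ can be obtained from a subdigraph of $G$ by contracting strongly connected subdigraphs to vertices. Excluding a planar digraph in this sense bounds the width of plane digraphs~\cite{CS}. We can now make the bound linear, and allow any surface.

\begin{thm}\label{minors}
Let $H$ be a non-null planar digraph, and let $h=|V(H)|+|E(H)|$. Every didrawing in a surface of Euler genus $g$ that does not contain $H$ as a semi-strong minor has fence-width $O((g+1)h)$. If it is drawn in the sphere, and is loopless and weakly 2-edge-connected, then it has dart-width $O(h)$.
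\end{thm}
\Proof
Subdivide each edge of $H$ twice, forming $H'$. It is shown in~\cite{RST} that every planar graph with at most $r$ vertices and edges is a minor of a square grid of side $O(r)$. So the graph underlying $H'$ is a minor of the $m\times m$ grid, for some $m=O(h)$. In any subdivision of the $2m\times2m$ diwall, the octagons form an $m\times m$ array, with links in both directions between neighbours. For each branch set of the minor, the corresponding octagons and the links between them form a strongly connected subdigraph. Contract these, and for each edge of $H'$ keep one link in the required direction. This produces a subdivision of $H$. The result now follows from \ref{surfaces} and \ref{main}.~\bbox

Two questions remain. First, what is the best constant in \ref{main}? We have only shown that it lies between $1/12$ and $24$. Second, is the product $gk$ needed in \ref{surfaces} when $g$ and $k$ are both large? Our examples treat the two variables separately. As far as we know, the corresponding question for undirected graphs is also open.

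\end{document}
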